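\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}

\title[Unbounded stochastic convolutions]{A short direct construction of unbounded stochastic convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Veraar and van Winden recently showed that a stochastic convolution in a
Hilbert space can have unbounded paths although its integrand has bounded
energy. The semigroup can be taken analytic, or its negative generator can
be taken to have a bounded $H^\infty$-calculus. We give a short,
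self-contained proof of both results. The integrand is explicit: it drives
the eigenmodes to height one, one after another, from slow to fast. The
construction works on every stochastic basis, and the paths are almost
surely unbounded on every time interval.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{stochastic basis} is a complete filtered probability space
$(\Omega,\F,(\F_t),\P)$ with a real $(\F_t)$-Brownian motion $\beta$.
Let $-A$ generate a $C_0$-semigroup on a separable Hilbert space $X$, and let
$g$ be a predictable $X$-valued process whose \emph{energy}
$\int_0^\infty\norm{g(t)}^2\dd t$ is finite. It was a long-standing question
(see \cite[Question~6.1]{NV}) whether
\[
 U^A_g(t)=\int_0^t e^{-(t-r)A}g(r)\dd\beta_r
\]
must have a continuous version.

\subsection*{Known results}
The answer is positive for contraction semigroups \cite{Kot}, for operators
with a bounded $H^\infty$-calculus of angle less than $\pi/2$ \cite{Sei,VW},
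and for all $C_0$-semigroups if $g$ is $L^p$ in time for some $p>2$
\cite{DKZ}.

Veraar and van Winden \cite[Theorems~1.2 and~1.3]{VvW} proved that in general
it is negative. They constructed two operators, with properties (a) and (b)
below respectively. For each they showed that, on some stochastic basis,
some predictable $g\in L^\infty(\Omega;L^2([0,1];X))$ has a convolution which
is unbounded on $[0,1]\cap\Q$ with positive probability.

To our knowledge theirs is the only previous proof. It first shows that a
maximal inequality implies a lower square-function estimate, using the
subordinated Poisson semigroup, killed Brownian motion and duality. It then
disproves that estimate for a multiplier on the trigonometric basis of a
weighted $L^2$-space. Finally, it obtains $g$ indirectly, by Baire's theorem,
a product of stochastic bases and a good-$\lambda$ inequality. The second
example also uses McIntosh's theorem and a perturbation theorem for the
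$H^\infty$-calculus.

\subsection*{The result}
\begin{theorem}\label{thm}
There are a separable complex Hilbert space $X$ and densely defined operators
$A$ and $B$ on $X$ with the following properties.
\begin{enumerate}
\item[(a)] $-A$ generates a compact, exponentially stable, analytic
semigroup, and $A$ is sectorial of angle $0$.
\item[(b)] $-B$ generates a compact, exponentially stable $C_0$-semigroup.
The operator $B$ is sectorial of angle $\pi/2$ and has a bounded
$H^\infty$-calculus of angle $\pi/2$.
\item[(c)] Let $G=A$ or $G=B$. On every stochastic basis there is a
predictable process $g$ with $\int_0^\infty\norm{g(t)}^2\dd t\le1$ such that,
almost surely,
\[
 \sup_{t\in J\cap\Q}\norm{U^G_g(t)}=\infty
 \quad\text{for every nonempty open interval }J\subset(0,\infty).
\]
\end{enumerate}
\end{theorem}

Two versions of a process agree almost surely at all rational times. Hence
$U^G_g$ has no version with bounded or continuous paths on $[0,T]$, and the
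maximal inequality
$\E\sup_{t\le T}\norm{U^G_g(t)}^p\le C\,\E\norm{g}_{L^2([0,T];X)}^p$
fails, for all $T,p\in(0,\infty)$. Taking $J=(0,1)$ gives
\cite[Theorems~1.2 and~1.3]{VvW} in full.

\subsection*{What is new}
The main contribution is the proof, which replaces all the steps listed
above by two elementary lemmas. It also gives more. The integrand is
explicit, and unboundedness holds with probability one and on every interval.
The stochastic basis is arbitrary from the start, so the transfer argument
indicated in \cite[Remark~5.4]{VvW} is not needed. We neither use nor reprove
the general square-function criterion \cite[Theorem~2.2]{VvW} or the
complementary positive result \cite[Theorem~6.1]{VvW}.

The idea is the following. A mode with eigenvalue $\lambda$ can be driven
from $0$ to $1$ in a random time of order $1/\lambda$, with energy of order
$1$. We do this for $N$ modes with eigenvalues $2^k$, from slow to fast. The
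later steps are so quick that a typical earlier mode decays only by a
constant factor. So energy of order $N$ produces a vector comparable to the
sum of $N$ eigenvectors. For an orthonormal basis this sum would have norm
$N^{1/2}$. For our basis it has norm at least $N^{3/4}$.

\subsection*{Credit}
Diagonal operators with lacunary eigenvalues on conditional bases are a
classical source of counterexamples \cite{BC,Fac}. Their use for this
problem, with a basis whose sums grow faster than $N^{1/2}$, is due to
\cite{VvW}. So is the idea of obtaining the second example from the first by
large imaginary shifts on finite-dimensional blocks. Our basis is an
elementary dyadic one, in the spirit of the examples of Babenko \cite{Bab}
and Olevskii \cite{Ole}.

\subsection*{Conventions}
Let $\Sigma_\theta=\{z\ne0:|\arg z|<\theta\}$. The sectorial angle
$\omega(G)$ is the infimum of all $\theta$ for which $\mu(\mu-G)^{-1}$ exists
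and is uniformly bounded for $\mu\notin\overline{\Sigma_\theta}$. The space
$H_0^\infty(\Sigma_\theta)$ consists of the holomorphic $f$ on
$\Sigma_\theta$ with $|f(z)|\le C\min(|z|^\varepsilon,|z|^{-\varepsilon})$
for some $C,\varepsilon>0$. For such $f$ and $\theta>\omega(G)$, the bounded
operator $f(G)$ is defined by the Cauchy integral. An injective sectorial $G$
has a bounded $H^\infty(\Sigma_\theta)$-calculus if
$\norm{f(G)}\le C_\theta\norm f_\infty$ for all these $f$. The angle of the
calculus is the infimum of such $\theta$.

\section{The space and the operators}

Throughout, $N$ ranges over the powers of two $1,2,4,\dots$, and
$\lambda_k=2^k$. Let $D_N=\{N,\dots,2N-1\}$. Its \emph{dyadic intervals} are
$D_N$ itself, its two halves, their halves, and so on down to singletons. Let
$X_N$ be $\C^{D_N}$, with coordinate vectors $e_k$ and the Hilbert norm
\[
 \norm x^2=\sum_{I\text{ dyadic}}|I|^{-1/2}\,|x(I)|^2,
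 \qquad\text{where } x(I)=\sum_{k\in I}x_k .
\]
We have $\norm{e_k}^2\le\sum_{l\ge0}2^{-l/2}<4$, and one term of the sum is
$I=D_N$. Thus
\begin{equation}\label{eq:norm}
 \norm{e_k}\le2,\qquad
 \norm x\ge N^{-1/4}\Big|\sum_{k\in D_N}x_k\Big| .
\end{equation}
Define $A_N$ on $X_N$ by $A_Ne_k=\lambda_ke_k$, so that
$\varphi(A_N)e_k=\varphi(\lambda_k)e_k$. Its eigenvalues lie in $[2^N,4^N]$.

\begin{lemma}\label{lem:mult}
For every continuously differentiable $\varphi:[2^N,4^N]\to\C$,
\[
 \norm{\varphi(A_N)}\le|\varphi(4^N)|+6\int_{2^N}^{4^N}|\varphi'(r)|\dd r .
\]
\end{lemma}

\begin{proof}
Let $P_n$ keep the coordinates $k<n$ and set the others to zero. Testing on
each $e_k$ shows that
\[
 \varphi(A_N)=\varphi(4^N)\,\mathrm{Id}
 +\sum_{n=N+1}^{2N}\big(\varphi(2^{n-1})-\varphi(2^n)\big)P_n .
\]
As $P_{2N}=\mathrm{Id}$, it suffices to prove $\norm{P_n}\le6$ for
$n\in D_N$.

Let $y=P_nx$. If a dyadic interval $I$ does not contain $n$, then $y(I)$ is
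$x(I)$ or $0$. These intervals therefore contribute at most $\norm x^2$ to
$\norm y^2$. The others form a chain
$\{n\}=I_0\subset\dots\subset I_m=D_N$ with $|I_l|=2^l$. For $j<m$, the set
$I_{j+1}\setminus I_j$ is a dyadic interval of length $2^j$ not containing
$n$. So the numbers $c_j=2^{-j/4}|x(I_{j+1}\setminus I_j)|$ satisfy
$\sum_jc_j^2\le\norm x^2$ and, because $y_n=0$,
\[
 2^{-l/4}|y(I_l)|\le\sum_{j<l}2^{-(l-j)/4}c_j .
\]
Since $\sum_{i\ge1}2^{-i/4}<5.3$, Young's convolution inequality shows that
the chain contributes at most $5.3^2\norm x^2$. Finally, $1+5.3^2<6^2$.
\end{proof}

Take the orthogonal sum $X=\bigoplus_NX_N$ and, with their maximal domains,
the operators
\[
 A=\bigoplus_NA_N,\qquad B=\bigoplus_N\,(A_N+i4^N).
\]
The norm of a direct sum of operators is the supremum of the norms of its
blocks. A uniformly bounded direct sum of semigroups on the $X_N$ is a
$C_0$-semigroup, generated by the direct sum of their generators.

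\begin{proof}[Proof of Theorem~\ref{thm}(a)]
If $\varphi$ is $C^1$ on $[0,\infty)$ and vanishes at infinity,
Lemma~\ref{lem:mult} gives
$\norm{\varphi(A_N)}\le6\int_{2^N}^\infty|\varphi'(r)|\dd r$. In particular,
\[
 \norm{e^{-zA_N}}\le6\,\frac{|z|}{\Re z}\,e^{-2^N\Re z},\qquad \Re z>0 .
\]
Thus $e^{-zA}=\bigoplus_Ne^{-zA_N}$ is a series of finite-rank operators which
converges in norm, locally uniformly for $\Re z>0$. It is therefore compact
and holomorphic in $z$. It is bounded on $\Sigma_\theta$ for each
$\theta<\pi/2$, and $\norm{e^{-tA}}\le6e^{-2t}$ for $t\ge0$.

For $0<\theta<\pi$, $\mu\notin\overline{\Sigma_\theta}$ and $r\ge0$ we have
$|\mu-r|\ge(|\mu|+r)\sin(\theta/2)$. Hence
\[
 \norm{(\mu-A_N)^{-1}}\le6\int_0^\infty\frac{\dd r}{|\mu-r|^2}
 \le\frac{6}{|\mu|\sin^2(\theta/2)}
\]
for all $N$, and so $\omega(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(b)]
Let $V(t)$ act on $X_N$ as multiplication by $e^{-i4^Nt}$. This is a strongly
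continuous unitary group on $X$, it commutes with the semigroup of $A$, and
\begin{equation}\label{eq:rotate}
 e^{-tB}=V(t)e^{-tA}.
\end{equation}
So $e^{-tB}$ is compact and exponentially stable. In particular $B$ is
injective and $\omega(B)\le\pi/2$. Equality holds because the arguments of
the eigenvalues $2^N+i4^N$ tend to $\pi/2$.

Let $\pi/2<\theta<\pi$, $\delta=\sin(\theta-\pi/2)$ and
$f\in H_0^\infty(\Sigma_\theta)$. By Cauchy's formula,
$f(B)e_k=f(\lambda_k+i4^N)e_k$ for $k\in D_N$. So $f(B)$ acts on $X_N$ as
$\varphi(A_N)$, where $\varphi(r)=f(r+i4^N)$. For $r\ge0$, the open disc with
centre $r+i4^N$ and radius $\delta4^N$ lies in $\Sigma_\theta$. Cauchy's
estimate gives $|\varphi'(r)|\le\norm f_\infty/(\delta4^N)$, and
Lemma~\ref{lem:mult} gives $\norm{f(B)}\le(1+6/\delta)\norm f_\infty$.
\end{proof}

\section{The integrand}

Write $U_g=U^A_g$. For a bounded predictable process $h$ with values in the
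finite-dimensional space $X_N$, we use the continuous version
\begin{equation}\label{eq:version}
 U_h(t)=e^{-tA_N}\int_0^te^{rA_N}h(r)\dd\beta_r .
\end{equation}
Recall that the exit time of a standard Brownian motion from $(-a,b)$, where
$a,b>0$, has mean $ab$.

\begin{lemma}\label{lem:drive}
There are numbers $p_N\to1$ with the following property. For every $N$ and
every $s\ge0$ there is a bounded predictable $X_N$-valued process $g_N$ with
energy at most $32N$ such that
\[
 \P\Big(\sup_{t\in(s,\,s+4N2^{-N})\cap\Q}\norm{U_{g_N}(t)}
 \ge e^{-4}N^{3/4}\Big)\ge p_N .
\]
\end{lemma}

\begin{proof}
Put $\tau_{N-1}=s$. For $k=N,\dots,2N-1$ in turn, define
\[
 b_k(t)=\sqrt{2\lambda_k}\,(\beta_t-\beta_{t\wedge\tau_{k-1}}),\qquad
 \tau_k=\inf\{t\ge\tau_{k-1}:\sin b_k(t)=1\}.
\]
By the strong Markov property and scaling, the variables
$2\lambda_k(\tau_k-\tau_{k-1})$ are independent copies of the Brownian exit
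time from $(-3\pi/2,\pi/2)$. Hence
\[
 L=\sum_{k\in D_N}\lambda_k(\tau_k-\tau_{k-1})
\]
is a sum of $N$ independent copies of one fixed random variable, with mean
$3\pi^2/8<4$. Thus $p_N:=\P(L<4N)$ does not depend on $s$, and $p_N\to1$ by
the weak law of large numbers.

Let $\tau=\tau_{2N-1}$ and consider the bounded predictable process
\[
 h(t)=\sum_{k\in D_N}\one_{(\tau_{k-1},\tau_k]}(t)\,
 \sqrt{2\lambda_k}\,\cos b_k(t)\;e_k .
\]
For $t\ge\tau_{k-1}$, It\^o's formula gives
\[
 \mathrm d\big(e^{\lambda_kt}\sin b_k(t)\big)
 =e^{\lambda_kt}\sqrt{2\lambda_k}\,\cos b_k(t)\dd\beta_t .
\]
Since $\sin b_k$ equals $0$ at $\tau_{k-1}$ and $1$ at $\tau_k$, the $k$th
coordinate of $\int_0^\tau e^{rA_N}h(r)\dd\beta_r$ is $e^{\lambda_k\tau_k}$.
By \eqref{eq:version}, almost surely,
\[
 U_h(\tau)=\sum_{k\in D_N}e^{-\lambda_k(\tau-\tau_k)}e_k .
\]

The single variable $L$ controls the duration, the energy and the decay.
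Since $\lambda_k\ge2^N$ and $\norm{e_k}\le2$,
\begin{equation}\label{eq:cost}
 0<\tau-s\le2^{-N}L,\qquad \int_0^\infty\norm{h(t)}^2\dd t\le8L .
\end{equation}
Since $\sum_{k<j}\lambda_k\le\lambda_j$ (all indices being in $D_N$),
\[
 \sum_k\lambda_k(\tau-\tau_k)
 =\sum_j(\tau_j-\tau_{j-1})\sum_{k<j}\lambda_k\le L .
\]
By \eqref{eq:norm} and the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:gain}
 \norm{U_h(\tau)}\ge N^{-1/4}\sum_{k\in D_N}e^{-\lambda_k(\tau-\tau_k)}
 \ge N^{3/4}e^{-L/N}.
\end{equation}

Finally, let $\rho=\inf\{t:\int_0^t\norm{h(r)}^2\dd r\ge32N\}$ and
$g_N=h\one_{[0,\rho]}$. Then $g_N$ has energy at most $32N$. On the event
$\{L<4N\}$ we have $\rho=\infty$ by \eqref{eq:cost}, so $U_{g_N}=U_h$ there
by \eqref{eq:version}. On the same event, \eqref{eq:cost} and \eqref{eq:gain}
give $\tau\in(s,s+4N2^{-N})$ and $\norm{U_h(\tau)}\ge e^{-4}N^{3/4}$. Since
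$U_h$ is continuous, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}(c)]
Choose a sequence $(s_N)$ which is dense in $[0,\infty)$. Let $g_N$ be given
by Lemma~\ref{lem:drive} with $s=s_N$, and put
\[
 g=\frac1{13}\sum_NN^{-2/3}g_N .
\]
The terms are orthogonal in $X$, and their energies add up to at most
\[
 \frac{32}{169}\sum_NN^{-1/3}=\frac{32}{169}\sum_{m\ge0}2^{-m/3}<1 .
\]
So the series converges outside a predictable
$\mathrm dt\otimes\P$-null set, on which we set $g=0$. Then $g$ is
predictable and has energy at most $1$. The orthogonal projection onto $X_N$
commutes with the semigroup. Hence, almost surely,
\[
 \norm{U_g(t)}\ge\tfrac1{13}N^{-2/3}\norm{U_{g_N}(t)}
 \qquad\text{for all $N$ and all rational $t\ge0$.}
\]

A nonempty open interval $J\subset(0,\infty)$ contains
$(s_N,s_N+4N2^{-N})$ for infinitely many $N$. For these $N$,
Lemma~\ref{lem:drive} gives
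\[
 \P\Big(\sup_{t\in J\cap\Q}\norm{U_g(t)}\ge\tfrac1{13}e^{-4}N^{1/12}\Big)
 \ge p_N .
\]
Letting $N\to\infty$ shows that the supremum is almost surely infinite. It
suffices to consider the countably many $J$ with rational endpoints, so (c)
holds for $A$.

For $B$, take $\tilde g(r)=V(r)g(r)$. This process is predictable and has the
same energy as $g$. By \eqref{eq:rotate}, $U^B_{\tilde g}(t)=V(t)U^A_g(t)$
almost surely for each $t$. As $V(t)$ is unitary, (c) holds for $B$ as well.
\end{proof}

\begin{thebibliography}{10}

\bibitem{Bab}
K.~I. Babenko, \emph{On conjugate functions}, Dokl. Akad. Nauk SSSR
\textbf{62} (1948), 157--160.

\bibitem{BC}
J.-B. Baillon and Ph. Cl\'ement, \emph{Examples of unbounded imaginary powers
of operators}, J. Funct. Anal. \textbf{100} (1991), 419--434.

\bibitem{DKZ}
G. Da Prato, S. Kwapie\'n and J. Zabczyk, \emph{Regularity of solutions of
linear stochastic equations in Hilbert spaces}, Stochastics \textbf{23}
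(1987), 1--23.

\bibitem{Fac}
S. Fackler, \emph{Regularity properties of sectorial operators:
counterexamples and open problems}, arXiv:1407.1142.

\bibitem{Kot}
P. Kotelenez, \emph{A submartingale type inequality with applications to
stochastic evolution equations}, Stochastics \textbf{8} (1982), 139--151.

\bibitem{NV}
J. van Neerven and M. Veraar, \emph{Maximal inequalities for stochastic
convolutions in $2$-smooth Banach spaces and applications to stochastic
evolution equations}, Philos. Trans. Roy. Soc. A \textbf{378} (2020),
20190622.

\bibitem{Ole}
A.~M. Olevskii, \emph{On operators generating conditional bases in a Hilbert
space}, Math. Notes \textbf{12} (1972), 476--482.

\bibitem{Sei}
J. Seidler, \emph{Exponential estimates for stochastic convolutions in
$2$-smooth Banach spaces}, Electron. J. Probab. \textbf{15} (2010),
1556--1573.

\bibitem{VW}
M. Veraar and L. Weis, \emph{A note on maximal estimates for stochastic
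convolutions}, Czechoslovak Math. J. \textbf{61} (2011), 743--758.

\bibitem{VvW}
M. Veraar and J. van Winden, \emph{No free lunch for continuity of stochastic
convolutions}, arXiv:2609.12688 (2026).

\end{thebibliography}

\end{document}
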